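\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introdefinition}[introtheorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{weight}
\DeclareMathOperator{\stabD}{stab-deg}

\title{Young symmetrizers and stability for FI-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

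\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Church--Ellenberg--Farb that, in characteristic~$0$, finitely generated FI-modules are representation stable and have eventually polynomial characters. We evaluate an FI-module on Young diagrams and apply Young symmetrizers; adding a box to the first row makes the result a module over $k[T]$. A pigeonhole argument on columns shows that if the FI-module is generated in degree $\leq d$, then this $k[T]$-module is generated in degree $\leq 2d$. Representation stability and the Noetherian property both follow directly. We also recover the original explicit stable range.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we derive the main theorem of Church--Ellenberg--Farb \cite{CEF} from one observation: if more than half the boxes of a Young diagram are marked, then in some column more than half the boxes are marked.

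An \emph{FI-module} over a commutative ring $k$ is a functor $A\mapsto V_A$ from finite sets and injections to $k$-modules. Its value $V_n$ on $\n=\{1,\ldots,n\}$ carries an action of $S_n$, and the inclusion $\n\subset\mathbf{n+1}$ gives a map $\phi_n\colon V_n\to V_{n+1}$. We call $V$ \emph{finitely generated} if some finite collection of elements lies in no proper sub-FI-module, and \emph{generated in degree $\leq d$} if no proper sub-FI-module contains $V_0,\ldots,V_d$.

\para{Representation stability}
Over a field of characteristic~$0$, write $S^\mu$ for the irreducible $S_n$-representation indexed by $\mu\vdash n$. Each such $\mu$ is uniquely of the form $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$, where $\lambda$ is a partition with $|\lambda|+\lambda_1\leq n$. Let $m_{\lambda,n}$ be the multiplicity of $S^{\lambda[n]}$ in $V_n$, and put $m_{\lambda,n}=0$ if $n<|\lambda|+\lambda_1$. The \emph{weight} of $V$ is the supremum of $|\lambda|$ over all nonzero $m_{\lambda,n}$ (and is $0$ if $V=0$).

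\begin{introdefinition}[{\bf Representation stability \cite{CF}}]
We call $V$ \emph{uniformly representation stable in the range $n\geq N$} if for every $n\geq N$:
\begin{enumerate}
\item[I.] $\phi_n$ is injective;
\item[II.] $\phi_n(V_n)$ generates $V_{n+1}$ as an $S_{n+1}$-representation;
\item[III.] $m_{\lambda,n}=m_{\lambda,n+1}$ for every partition $\lambda$.
\end{enumerate}
\end{introdefinition}

The main theorem of \cite{CF}'s sequel \cite{CEF} is the following equivalence \cite[Theorem~1.13]{CEF}.

\begin{introtheorem}[{\bf Finite generation and stability}]
\label{th:stable}
Over a field of characteristic~$0$, the following conditions on an FI-module $V$ are equivalent:
\begin{enumerate}
\item[\rm(a)] $V$ is finitely generated;
\item[\rm(b)] every $V_n$ is finite-dimensional, and $V$ is uniformly representation stable in some range.
\end{enumerate}
\end{introtheorem}

We also prove its two companions, Theorems~1.5 and~1.3 of \cite{CEF}. Let $X_r(\sigma)$ count the $r$-cycles of a permutation $\sigma$, and grade $\Q[X_1,X_2,\ldots]$ by $\deg X_r=r$.

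\begin{introtheorem}[{\bf Character polynomials}]
\label{th:char}
Let $V$ be finitely generated over a field of characteristic~$0$. There is a unique $P_V\in\Q[X_1,X_2,\ldots]$ that agrees with the character $\chi_{V_n}$ for all large $n$. It is integer-valued, of degree at most $\wt(V)$. In particular $\dim V_n=P_V(n,0,0,\ldots)$ for large $n$.
\end{introtheorem}

\begin{introtheorem}[{\bf Noetherian property}]
\label{th:noeth}
Over a Noetherian ring containing $\Q$, finite generation of FI-modules passes to sub-FI-modules.
\end{introtheorem}

\para{The method}
A Young diagram $\mu$ is a finite set, so we can evaluate $V$ on it. The image $Y_\mu(V)$ of the Young symmetrizer on $V_\mu$ is the multiplicity space of $S^\mu$. Adding a box to the first row defines an operator $T$ on $Y(V)=\bigoplus_\mu Y_\mu(V)$, which we grade by $|\mu|$. The three theorems above are consequences of the next one, whose proof in \S\ref{ss:gen} takes a few lines.

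\begin{introtheorem}[{\bf Generators for multiplicity spaces}]
\label{th:key}
Let $k$ contain $\Q$. If the FI-module $V$ is generated in degree $\leq d$, then $T\colon Y_n(V)\to Y_{n+1}(V)$ is surjective for all $n\geq 2d$.
\end{introtheorem}

Theorem~\ref{th:stable} then amounts to the fact that surjections between finite-dimensional vector spaces, composed in a sequence, are eventually bijective. Theorem~\ref{th:noeth} amounts to the Hilbert basis theorem for $k[T]$. The only representation theory of $S_n$ used for these two theorems is Young's construction of the irreducibles. For characters we add Frobenius's formula. We use no branching or Pieri rule, no resolution, and no induction on the degree of generation.

\para{The stable range}
Church--Ellenberg--Farb bound the onset of stability using an invariant $\stabD(V)$, which we recall in \S\ref{ss:stabdeg}. We recover their bound for finitely generated FI-modules \cite[Proposition~3.3.3 and Theorem~3.3.4]{CEF}. This is not needed for the theorems above.

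\begin{introtheorem}[{\bf Explicit stable range}]
\label{th:range}
Let $V$ be finitely generated over a field of characteristic~$0$. Then $\wt(V)$ and $\stabD(V)$ are finite. In the range $n\geq\wt(V)+\stabD(V)$, the FI-module $V$ is uniformly representation stable and $\chi_{V_n}=P_V$.
\end{introtheorem}

\para{Relation with other work}
Several ingredients of our argument have appeared before. To our knowledge, what is new is the direct proof of Theorem~\ref{th:key} and its use as the source of the whole theorem.

\begin{itemize}
\item The closest work is that of Ramos--Speyer--White \cite[\S2.2]{RSW}, who point to related ideas of Sam--Snowden \cite[\S2.2]{SS1}. They use the Pieri rule to construct a map between the multiplicity spaces of $\lambda[n]$ and $\lambda[n+1]$, and our $T$ is a concrete version of that map. They show that it is eventually bijective by invoking Theorems~\ref{th:stable} and~\ref{th:noeth}. We argue in the opposite direction. Church's monotonicity theorem \cite{Ch} is an earlier comparison of these two multiplicities using tableaux.

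\item The proof in \cite{CEF} first establishes the Noetherian property, using coinvariants and the branching rules. It then bounds the stability degree from a finite presentation, bounds the width of the constituents, and inducts on $|\lambda|$. The idea of reducing to graded $k[T]$-modules comes from that paper. Gan--Watterlond \cite{GW} give a streamlined adaptation to VI-modules.

\item Other proofs of the Noetherian property are due to Snowden \cite{Sn} and Gan--Li \cite{GL}, and over arbitrary Noetherian rings, where our method does not apply, to Church--Ellenberg--Farb--Nagpal \cite{CEFN} and Sam--Snowden \cite{SS2}. Stability of multiplicities then requires a further argument, such as the structure theory of \cite{SS1}, Nagpal's shift theorem \cite{Na} with the Pieri rule, or Gadish's theory of character polynomials \cite{Ga}. Our proof of Theorem~\ref{th:stable} does not use the Noetherian property at all.

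\item Under Schur--Weyl duality, $Y(V)$ corresponds to the highest weight vectors, and $T$ to multiplication by the first variable. Multiplication by a highest weight vector is a familiar source of stability for plethysm and Kronecker coefficients \cite{Br,SS3}. The sign cancellation in Lemma~\ref{lem:columns}(i) is classical. The transfer of stability from Young subgroup invariants to irreducible multiplicities, which we use in \S\ref{ss:range}, is studied systematically by Borisov \cite{Bo}.
\end{itemize}

\section{Multiplicity spaces: basic properties}

In this section we construct $Y(V)$ and prove Theorem~\ref{th:key}. Throughout, $k$ is a commutative ring containing $\Q$.

\subsection{The \texorpdfstring{$k[T]$-module $Y(V)$}{k[T]-module Y(V)}}

We identify a partition $\mu\vdash n$ with the set of boxes in its Young diagram. Thus $V_\mu$ is the value of $V$ on this set, and numbering the boxes identifies it with $V_n$. Let $R_\mu$ and $C_\mu$ be the subgroups of $\Sym(\mu)$ preserving each row and each column, respectively, and put
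\[
a_\mu=\frac1{|R_\mu|}\sum_{g\in R_\mu}g,\qquad
b_\mu=\frac1{|C_\mu|}\sum_{g\in C_\mu}\sgn(g)\,g,\qquad
c_\mu=a_\mu b_\mu .
\]
Young's theorem \cite[Theorem~4.3]{FH} states that $c_\mu$ is a nonzero rational multiple of an idempotent, and that the modules $S^\mu=\Q[S_n]c_\mu$ are absolutely irreducible and list each irreducible representation exactly once. Hence $c_\mu U\simeq\Hom_{S_n}(S^\mu,U)$ for every $k[S_n]$-module $U$. Since $\Q[S_n]$ is semisimple, we have:
\begin{enumerate}
\item[(Y1)] If $c_\mu U=0$ for all $\mu\vdash n$, then $U=0$.
\item[(Y2)] If $k$ is a field, then $\dim c_\mu U$ is the multiplicity of $S^\mu$ in $U$.
\end{enumerate}

Let $\mu^+$ be $\mu$ with one box added to the first row, and let $\iota\colon V_\mu\to V_{\mu^+}$ be induced by the inclusion $\mu\subset\mu^+$.

\begin{definition}[{\bf The graded module $Y(V)$}]
Set
\[
Y_\mu(V)=c_\mu V_\mu,\qquad Y_n(V)=\bigoplus_{\mu\vdash n}Y_\mu(V),\qquad Y(V)=\bigoplus_{n\geq0}Y_n(V).
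\]
For $y\in Y_\mu(V)$, define $Ty=a_{\mu^+}\iota(y)$.
\end{definition}

The map $\iota$ is $\Sym(\mu)$-equivariant. We have $a_{\mu^+}a_\mu=a_{\mu^+}$ because $R_\mu\subset R_{\mu^+}$, and $b_{\mu^+}=b_\mu$ because the new box is alone in its column. Therefore
\begin{equation}
\label{eq:T}
T(c_\mu v)=c_{\mu^+}\iota(v)\qquad\text{for all }v\in V_\mu .
\end{equation}
So $T$ maps $Y_\mu(V)$ to $Y_{\mu^+}(V)$, and $Y(V)$ is a graded $k[T]$-module. If $W\subset V$ is a sub-FI-module, then $Y(W)$ is a $k[T]$-submodule of $Y(V)$.

\subsection{Generators for \texorpdfstring{$Y(V)$}{Y(V)}}
\label{ss:gen}

Say that $v\in V_B$ is \emph{supported on} $A\subset B$ if it lies in the image of $V_A\to V_B$. In that case, for $g\in\Sym(B)$, functoriality shows that $gv$ is supported on $g(A)$, and that $gv=v$ if $g$ fixes $A$ pointwise. If $V$ is generated in degree $\leq d$, then each $V_B$ is spanned by vectors supported on sets of size $\leq d$, since these spans form a sub-FI-module containing $V_0,\ldots,V_d$.

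\begin{lemma}[{\bf Columns outside the support}]
\label{lem:columns}
Let $\nu$ be a partition, and let $v\in V_\nu$ be supported on $A\subset\nu$.
\begin{enumerate}
\item[\rm(i)] If two boxes of the same column lie outside $A$, then $c_\nu v=0$.
\item[\rm(ii)] If a column of height one lies outside $A$, then $c_\nu v$ is in the image of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The transposition $\tau$ of the two boxes satisfies $\tau v=v$ and $c_\nu\tau=-c_\nu$. Hence $c_\nu v=-c_\nu v$.

(ii) Let $x$ be the box in this column, and let $z$ be the last box of the first row. Then $z$ is also alone in its column, so $\nu=\mu^+$ for $\mu=\nu-\{z\}$. Let $\tau$ exchange $x$ and $z$, with $\tau=1$ if $x=z$. Since $\tau$ lies in $R_\nu$ and commutes with $C_\nu$, we have $c_\nu\tau=c_\nu$. Since $x\notin A$, the vector $\tau v$ is supported on $\mu$, say $\tau v=\iota(u)$. By \eqref{eq:T}, $c_\nu v=c_\nu\iota(u)=T(c_\mu u)$.
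\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:key}]
Let $|\nu|>2d$. The $k$-module $Y_\nu(V)$ is spanned by vectors $c_\nu v$ with $v$ supported on a set $A$ of size $\leq d$. More than half the boxes of $\nu$ lie outside $A$, so the same holds in some column. If that column has height one, Lemma~\ref{lem:columns}(ii) applies; otherwise Lemma~\ref{lem:columns}(i) does. In both cases $c_\nu v$ is in the image of $T$.
\end{proof}

If $V$ is finitely generated, then each $V_n$ is a finitely generated $k$-module, as there are only finitely many injections between two finite sets. So is each $Y_n(V)$, and Theorem~\ref{th:key} shows that $Y(V)$ is finitely generated over $k[T]$.

\begin{remark}
\label{rem:weight}
If $\nu$ has more than $d$ boxes below its first row and $|A|\leq d$, then the boxes outside $A$ outnumber the columns, and Lemma~\ref{lem:columns}(i) applies. Thus over a field, generation in degree $\leq d$ implies $\wt(V)\leq d$.
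\end{remark}

\section{Multiplicity spaces: stability and character polynomials}

In this section we deduce Theorems~\ref{th:stable}, \ref{th:char} and~\ref{th:noeth} from Theorem~\ref{th:key}.

\subsection{Representation stability}

\begin{proposition}
\label{pr:bij}
Let $k$ be a field of characteristic~$0$. If $T\colon Y_n(V)\to Y_{n+1}(V)$ is bijective for all $n\geq N$, then $V$ is uniformly representation stable in the range $n\geq N$.
\end{proposition}

\begin{proof}
Fix $n\geq N$. The operation $\mu\mapsto\mu^+$ is injective and sends $\lambda[n]$ to $\lambda[n+1]$. Bijectivity therefore says that $T\colon Y_\mu(V)\to Y_{\mu^+}(V)$ is an isomorphism for every $\mu\vdash n$, and that $Y_\nu(V)=0$ for all other $\nu\vdash n+1$. By (Y2), this gives Condition~III.

Number the boxes of each $\mu^+$ with the new box last, so that $\iota$ becomes $\phi_n$. By \eqref{eq:T}, $T$ kills $c_\mu\ker\phi_n$. So $c_\mu\ker\phi_n=0$ for all $\mu$, and (Y1) gives Condition~I. Let $U\subset V_{n+1}$ be the subrepresentation generated by $\phi_n(V_n)$. By \eqref{eq:T} and the surjectivity of $T$, we have $c_\nu V_{n+1}\subset U$ for all $\nu\vdash n+1$. Applying (Y1) to $V_{n+1}/U$ gives Condition~II.
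\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Assume (a). The spaces $V_n$ and $Y_n(V)$ are finite-dimensional, and by Theorem~\ref{th:key} the maps $T\colon Y_n(V)\to Y_{n+1}(V)$ are eventually surjective. So $\dim Y_n(V)$ is eventually nonincreasing, hence eventually constant, and from then on $T$ is bijective. Proposition~\ref{pr:bij} gives (b).

Conversely, if (b) holds in the range $n\geq N$, then Condition~II shows that bases of $V_0,\ldots,V_N$ together generate $V$.
\end{proof}

\begin{remark}
Let $U\subset V_n$ be any subrepresentation, and let $U'\subset V_{n+1}$ be the one generated by $\phi_n(U)$. In the range of Proposition~\ref{pr:bij}, $T$ embeds $c_\mu U$ in $c_{\mu^+}U'$. Hence $V$ is also monotone in the sense of \cite[Definition~1.2]{Ch}.
\end{remark}

\subsection{Character polynomials}
\label{ss:char}

We recall the classical character polynomials of the irreducible representations (cf.\ \cite[Example~I.7.14]{Mac}). Fix $\lambda=(\lambda_1,\ldots,\lambda_\ell)$. For $\sigma\in S_n$, let $f_\lambda(\sigma)$ be the coefficient of $x_0^{n-|\lambda|+\ell}x_1^{\lambda_1+\ell-1}\cdots x_\ell^{\lambda_\ell}$ in
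\begin{equation}
\label{eq:frob}
\prod_{0\leq i<j\leq\ell}(x_i-x_j)\ \prod_{r\geq1}(x_0^r+\cdots+x_\ell^r)^{X_r(\sigma)}.
\end{equation}
Frobenius's formula \cite[(4.10)]{FH} states that $f_\lambda$ is the character of $S^{\lambda[n]}$ when $n\geq|\lambda|+\lambda_1$.

For $\alpha\in\Z^\ell$, write $|\alpha|=\sum\alpha_i$, and let $Q_\alpha$ be the coefficient of $x^\alpha$ in $\prod_{r\geq 1}(1+x_1^r+\cdots+x_\ell^r)^{X_r}$. It vanishes if some $\alpha_i<0$. Otherwise, by the binomial theorem, it is an integer-valued polynomial in the $X_r$ of degree $\leq|\alpha|$. The polynomial \eqref{eq:frob} is homogeneous of the same degree as the chosen monomial, so we may set $x_0=1$. Dividing by $x_1^{\ell-1}x_2^{\ell-2}\cdots x_{\ell-1}$, we find that on every $S_n$ the function $f_\lambda$ is given by the polynomial
\begin{equation}
\label{eq:P}
P_\lambda=\sum_\beta\varepsilon_\beta\,Q_{\lambda-\beta},\qquad\text{where}\quad
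\sum_\beta\varepsilon_\beta x^\beta=\prod_{1\leq i\leq \ell}(1-x_i)\prod_{1\leq i<j\leq\ell}(1-x_j/x_i).
\end{equation}
Every $\beta$ that occurs has $|\beta|\geq0$, so $\deg P_\lambda\leq|\lambda|$.

\begin{proof}[Proof of Theorem~\ref{th:char}]
By Theorem~\ref{th:stable}, $V$ is uniformly representation stable in some range $n\geq N$. The finite sum $P_V=\sum_\lambda m_{\lambda,N}P_\lambda$ then equals $\chi_{V_n}$ for all $n\geq N$. It is integer-valued and has degree $\leq\wt(V)$. For uniqueness, note that any nonnegative integer values of $X_1,\ldots,X_r$ are attained in arbitrarily large symmetric groups, by adjoining one long cycle.
\end{proof}

\subsection{The Noetherian property}

\begin{proof}[Proof of Theorem~\ref{th:noeth}]
Let $W\subset V$ with $V$ finitely generated. The ring $k[T]$ is Noetherian and $Y(V)$ is finitely generated over it, so $Y(W)$ is generated by finitely many elements $c_{\mu_i}w_i$ with $w_i\in W_{\mu_i}$. Let $W'\subset W$ be the sub-FI-module generated by the $w_i$. Then $Y(W')=Y(W)$, so $c_\mu$ kills $(W/W')_\mu$ for every $\mu$. By (Y1), $W'=W$.
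\end{proof}

\section{Bounding the stable range}

In this section we prove Theorem~\ref{th:range}. From now on $k$ is a field of characteristic~$0$ and $V$ is finitely generated.

\subsection{Stability degree}
\label{ss:stabdeg}

For a finite set $A$, let $\Phi_A(V)_n$ be the space of $S_n$-coinvariants of $V_{A\sqcup\n}$. The inclusion $\n\subset\mathbf{n+1}$ induces a $\Sym(A)$-equivariant map $t\colon\Phi_A(V)_n\to\Phi_A(V)_{n+1}$. Averaging identifies coinvariants with invariants. Thus $\Phi_A$ is exact, and on invariants $t$ is the map induced by the inclusion, followed by the average over $S_{n+1}$.

\begin{definition}[{\bf Stability degree \cite{CEF}}]
We write $\stabD(V)$ for the least $s\geq0$ such that $t$ is bijective for all $A$ and all $n\geq s$.
\end{definition}

To see that such an $s$ exists, we follow the argument of \cite{CEF}. Let $M(m)$ be the FI-module whose value on $B$ has as basis the injections $\m\to B$. Write $V=F/K$, where $F$ is a finite sum of modules $M(m)$ with $m\leq d$. By Theorem~\ref{th:noeth}, $K$ is generated in degree $\leq e$ for some $e$.

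\begin{lemma}
\label{lem:finite}
With this notation, $\stabD(V)\leq\max(d,e)$.
\end{lemma}

\begin{proof}
A basis of $\Phi_A(M(m))_n$ is given by the $S_n$-orbits of injections $\m\to A\sqcup\n$. These correspond to the partial injections from $\m$ to $A$ that are undefined at no more than $n$ points. So on $\Phi_A(M(m))$ the map $t$ is always injective, and is surjective for $n\geq m$. Passing to quotients, $t$ is surjective on $\Phi_A(V)$ for $n\geq d$, and on $\Phi_A(K)$ for $n\geq e$. Since $t$ is injective on $\Phi_A(F)$, it follows that $t$ is injective on $\Phi_A(V)=\Phi_A(F)/\Phi_A(K)$ for $n\geq e$.
\end{proof}

\subsection{The range for multiplicities and characters}
\label{ss:range}

\begin{proof}[Proof of Theorem~\ref{th:range}]
Put $w=\wt(V)$ and $s=\stabD(V)$. These are finite by Remark~\ref{rem:weight} and Lemma~\ref{lem:finite}. By Proposition~\ref{pr:bij} and the proof of Theorem~\ref{th:char}, it suffices to show that $T\colon Y_n(V)\to Y_{n+1}(V)$ is bijective for $n\geq s+w$.

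\para{Injectivity}
Let $\mu\vdash n$ with $n\geq s+w$ and $Y_\mu(V)\neq0$. Then $\mu_1\geq n-w\geq s$. Let $A$ be the set of boxes below the first row of $\mu$. The vectors of $Y_\mu(V)$ are $R_\mu$-invariant, so they lie in $\Phi_A(V)_{\mu_1}$. Averaging over the lower rows does not change them, so $T$ agrees with $t$ on these vectors. Hence $T$ is injective.

\para{Dimensions}
For $\alpha$ with nonnegative entries, $Q_\alpha(\sigma)$ counts the tuples of disjoint $\sigma$-invariant subsets of sizes $\alpha_1,\ldots,\alpha_\ell$. So for $n\geq|\alpha|$ it is the permutation character on the cosets of $S_\alpha\times S_{n-|\alpha|}$, where $S_\alpha=\prod_i S_{\alpha_i}$. Taking $|A|=|\alpha|$, Frobenius reciprocity gives
\[
\langle\chi_{V_n},Q_\alpha\rangle=\dim\big(\Phi_A(V)_{n-|\alpha|}\big)^{S_\alpha},
\]
which is constant for $n\geq s+|\alpha|$. By \eqref{eq:P},
\begin{equation}
\label{eq:const}
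\langle\chi_{V_n},P_\lambda\rangle\ \text{ is constant for }n\geq s+|\lambda|.
\end{equation}
This inner product equals $m_{\lambda,n}$ for $n\geq|\lambda|+\lambda_1$.

Suppose that $\lambda_1>s$, and take $n=|\lambda|+\lambda_1-1\geq s+|\lambda|$. The monomial defining $f_\lambda$ then has equal exponents on $x_0$ and $x_1$. Since \eqref{eq:frob} is alternating, $P_\lambda$ vanishes on $S_n$. So the constant in \eqref{eq:const} is $0$, and $S^{\lambda[n]}$ occurs in no $V_n$.

Thus only partitions with $\lambda_1\leq s$ and $|\lambda|\leq w$ occur. For each of these and every $n\geq s+w$, the partition $\lambda[n]$ is defined and \eqref{eq:const} applies. Hence $\dim Y_n(V)=\sum_\lambda m_{\lambda,n}$ is constant for $n\geq s+w$, and the injection $T$ is a bijection.
\end{proof}

\end{document}
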